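\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\bP}{\overline\Pi}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jq}{\langle q\rangle}
\newcommand{\hF}{\widehat F}
\newcommand{\tF}{\widetilde F}
\newcommand{\hP}{\widehat\Psi}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

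\begin{document}
\title[A Cahn--Hilliard--Stokes system with thermal noise]{Continuum limit of a three-dimensional\\ Cahn--Hilliard--Stokes system with thermal noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H17, 35Q35, 60J46, 81T08}
\keywords{Stochastic two-phase flow; Model H; space-time white noise; $\Phi^4_3$ measure; Dirichlet forms; stochastic localization.}

\begin{abstract}
We study a diffuse interface model for a viscous binary fluid on the three-dimensional torus. Inertia is neglected, and both equations are driven by the space-time white noises required by the fluctuation--dissipation relation. This is the overdamped Model H of Hohenberg and Halperin, whose equilibrium is the $\Phi^4_3$ measure. The total mass is allowed to relax, at an arbitrarily small rate. For every coupling constant, temperature and viscosity, we prove that the stationary lattice approximations of the order parameter and of the time-integrated velocity converge in law. The limit is uniquely determined by an explicit Dirichlet form. Only the mass counterterm of the equilibrium measure is needed: mobility and viscosity are not renormalized, and the fluid does not decouple. The proof combines correlation inequalities, stochastic localization and a commutator estimate which is uniform in the mesh.
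\end{abstract}
\maketitle

\section{Introduction}

Diffuse interface theories describe a binary fluid by an order parameter $\varphi$ and a free energy
\[
\cH(\varphi)=\int\Big(\frac12|\nabla\varphi|^2+V(\varphi)\Big).
\]
Thermodynamics suggests the logarithmic Flory--Huggins potential for $V$. Near the critical temperature one uses its Taylor polynomial of order four. The chemical potential $\mu=-\Delta\varphi+V'(\varphi)$ drives the relaxation $\partial_t\varphi=-M\mu$, where the mobility $M$ is a constant in the Allen--Cahn equation and $-\Delta$ in the Cahn--Hilliard equation. In a fluid, $\varphi$ is also transported by the velocity $u$, on which it acts through the Korteweg force $\mu\nabla\varphi$.

Since the work of Cook \cite{Cook}, noise has been added to these equations in order to represent thermal fluctuations. Di Primio, Grasselli and Scarpa \cite{DGS} treated the Allen--Cahn--Navier--Stokes system with logarithmic potential and noise in both equations. They obtained martingale solutions in dimensions two and three and pathwise uniqueness in dimension two, and they pointed to the Cahn--Hilliard counterpart as a further problem. Related results can be found in \cite{FP,DGS2,BN}. In all these works the noise is regular enough in space for the energy to stay finite.

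Thermal noise is not of this kind. If $e^{-\cH}$ is to be the equilibrium, the noise must be white in space and time, with covariance fixed by the dissipation. Neglecting inertia, one arrives at
\begin{align}
\partial_t\varphi+u\cdot\nabla\varphi&=-M\mu+\sqrt{2M}\,\xi_1,\label{eq:H1}\\
-\nu\Delta u+\nabla p&=\mu\nabla\varphi+\sqrt{2\nu}\,\operatorname{div}\xi_2,\qquad \operatorname{div}u=0,\label{eq:H2}\\
\mu&=(1-\Delta)\varphi+\lambda\varphi^3-\infty\,\varphi,\label{eq:H3}
\end{align}
where $\xi_1$ and $\xi_2$ are independent scalar and matrix-valued space-time white noises. For $M=-\Delta$ this is the overdamped Model H \cite{HH,Kaw}, the standard model for the dynamics of a critical binary fluid. See \cite{DFV} for overdamped fluctuating hydrodynamics and \cite{COSS} for recent simulations of Model H.

Much is known when the fluid is absent. The stochastic Cahn--Hilliard equation was studied in \cite{DD,DG} and, with conservative white noise in dimension two, in \cite{RYZ}. In dimension three the equilibrium is the $\Phi^4_3$ measure \cite{BFS,GH}. Its Allen--Cahn dynamics was constructed in \cite{Hairer}, obtained as a lattice limit in \cite{HM,ZZ1}, and associated with a Dirichlet form in \cite{ZZ2}. We are not aware of a construction of the coupled system in dimension three with $\lambda>0$.

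Here we construct it on $\T^3$, for all $\lambda,\nu>0$, all temperatures and all mobilities comparable to $1-\Delta$. One such mobility is $-\Delta+a\Pi_0$, where $\Pi_0$ is the spatial mean and $a>0$ is arbitrary. In that case every non-constant Fourier mode obeys the equation of Model H, while the total mass is exchanged with a reservoir. We show that the stationary lattice approximations converge, and we characterize the limit.

There are two main obstacles. First, the Stokes operator acts nonlocally and instantaneously, so \eqref{eq:H1}--\eqref{eq:H3} is not a local parabolic system. Second, the renormalized cubic term is not a random variable under the $\Phi^4_3$ measure \cite{ALZ,GH}. Hence no generator is available on cylinder functions, and the classical closability argument of \cite{AR} does not apply. Convergence of the lattice Dirichlet forms on cylinder functions is easy, but it does not determine the dynamics: small-scale fluctuations of the Korteweg stress could still make the effective viscosity infinite and freeze the fluid.

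We exclude this by approximating every function of bounded energy by functions of finitely many modes, uniformly in the mesh. The approximation conditions on a noisy observation of the field. This device comes from stochastic localization and the Polchinski flow \cite{Eldan,CE,BBD}. Our starting point is the work of Bauerschmidt and Dagallier \cite{BD}, who used the correlation inequality of \cite{DSS} to bound the norm of all conditional covariances. We add three ingredients:
\begin{itemize}
\item a covariance bound which depends on the frequency, and which gives a Poincar\'e inequality adapted to the Cahn--Hilliard mobility;
\item an almost optimal bound on the conditional expectations of the cubic term;
\item a commutator estimate for the transport, modelled on those of \cite{DL,AF,AT}.
\end{itemize}
The deduction of dynamical from static convergence is in the spirit of \cite{ASZ}, which concerns log-concave measures.

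Several questions are left open. We do not treat exact conservation of the total mass ($a=0$), the pure Allen--Cahn mobility, or inertia. Moreover, our solutions start from equilibrium and are constructed in law, not pathwise.

Section~\ref{sec:main} contains the setting and the main results. The uniform approximation theorem is proved in Section~\ref{sec:reg}, and the continuum limit is taken in Section~\ref{sec:lim}.

\section{Preliminaries and main results}\label{sec:main}

\subsection{Functional setting and notation}
Let $\T^3=\mathbb R^3/\mathbb Z^3$ and let $N$ be a large power of $2$. We denote by $H_N$ the space of real functions on the lattice $(N^{-1}\mathbb Z/\mathbb Z)^3$, on which $\int$ means $N^{-3}\sum$. On the lattice and on the torus, $\ip\cdot\cdot$ and $|\cdot|$ are the $L^2$ scalar product and norm. Other spatial norms, and the operator and Hilbert--Schmidt norms, carry a subscript. Sobolev norms are defined through the Fourier weight $\jq=(1+|q|^2)^{1/2}$. Double bars are reserved for moments: $\|X\|_p=(\E|X|^p)^{1/p}$. The letter $D$ denotes the gradient on $H_N$.

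Lattice frequencies range over $-N/2<q_i\le N/2$. We identify operators with their kernels and Fourier multipliers with their symbols. The projection on the modes $|q|_\infty\le n$ is $\Pi_n$. We put $\bP=\Pi_{N/2-1}$ and identify its range isometrically with a space of trigonometric polynomials on $\T^3$. If $\Delta_N$ is the nearest-neighbour Laplacian, we set
\[
w=1-\Delta_N,\qquad C_s=(w+s)^{-1}\quad(s\ge0),\qquad\text{so that}\quad 1+16|q|^2\le w\le4\pi^2\jq^2 .
\]

Let $\cV$ be the space of solenoidal $H^1$ vector fields on $\T^3$ with zero mean, with norm $|\sigma|_\cV=|\nabla\sigma|$. Fix an orthonormal basis $(\sigma_k)$ of $\cV$ made of sine and cosine waves. The discrete transport operators
\[
B_\sigma g=\bP(\sigma\cdot\nabla\bP g),\qquad B_k=B_{\sigma_k},
\]
are antisymmetric on $H_N$, and only finitely many $B_k$ are non-zero. For $F\in C^1(H_N)$ we write
\[
X_kF(\varphi)=\ip{DF(\varphi)}{B_k\varphi},\qquad \cX F=\sum_k(X_kF)\,\sigma_k\in\cV .
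\]

The constants in $\lesssim$ may depend on the data and on exponents such as $p\in[2,\infty)$ and $\eps,\eta>0$. They never depend on $N$ or on the scale parameters $s,r,n,L$.

\subsection{Structural assumptions}
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item\label{A1} The free energy and the Gibbs measure are
\[
\cH_N(\varphi)=\frac12\ip\varphi{w\varphi}+\int\Big(\frac\lambda4\varphi^4+\frac{a_N}2\varphi^2\Big),\qquad \pi_N\propto e^{-\cH_N}\,\dd\varphi,\qquad\lambda>0 .
\]
Here $a_N$ is the mass counterterm of \cite{GH}, rescaled to this normalization and including an arbitrary real temperature parameter. It satisfies $a_N=-3\lambda C_0(0)+6\lambda^2|C_0|_{L^3}^3+O(1)$. We write
\[
\mu=D\cH_N=w\varphi-\beta,\qquad \beta=-\lambda\varphi^3-a_N\varphi .
\]
\item\label{A2} The viscosity is $\nu>0$. The mobility $M$ is a Fourier multiplier with a fixed symbol on $\mathbb Z^3$, even in each coordinate, such that $\jq^2\lesssim M(q)\lesssim\jq^2$.
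\end{enumerate}

For a multiplier $P\ge0$ and $h\in H_N$, let $\pi_{P,h}\propto\exp(-\frac12\ip\varphi{P\varphi}+\ip h\varphi)\,\pi_N$, and let $\Sigma_{P,h}$ be its covariance operator. For scalar $s\ge 0$, $S_s=\Sigma_{s,0}$ is a convolution. The next proposition contains everything that we use about $\Phi^4_3$.

\begin{prop}\label{prop:static}
The following hold uniformly in $N$.
\begin{enumerate}[(a)]
\item $0\le\Sigma_{s,h}(x,x')\le S_s(x-x')$ for all $s\ge0$, all $h$ and all sites $x,x'$.
\item For every $\eta>0$ there is a coupling of $\varphi\sim\pi_N$ and a centred Gaussian field $\phi$ with covariance $C_0$ such that $\E|\varphi-\phi|^2_{H^{1/2-\eta}}\lesssim1$.
\item There is $K>0$ such that, for all $s\ge0$,
\[
|S_s-C_s|_{L^1}\le K(1+s)^{-3/2},\qquad |S_s|+|C_s|\le K(1+s)^{-1/4}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) is the inequality of \cite{DSS} together with the FKG inequality, as stated in \cite[Proposition 2.4]{BD}. Part (b) is in \cite[Theorem 4.9]{GH}. The mass of the Gaussian field is irrelevant there, since two different masses can be coupled at bounded $H^1$ cost.

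The first bound in (c) is \cite[Proposition 4.1]{BD} with an explicit rate, which we now derive. For bounded $s$ it follows from Griffiths' inequality and (b), because $|S_s|_{L^1}\le|S_0|_{L^1}=\E(\int\varphi)^2$. Let $s$ be large, and write $S=S_s$ and $C=C_s$. By \cite[Lemma 4.5]{BD}, $S-C$ is bounded in $L^1\cap L^\infty$. (The $O(1)$ term in $a_N$ only shifts $s$.) The skeleton inequalities of \cite{BFS}, see \cite[Proposition 4.3]{BD}, give pointwise
\[
|S-C-C*\Upsilon*S|\le54\lambda^3\,C*[S\,(S^2*S^2)]*S,\qquad \Upsilon=6\lambda^2S^3-(3\lambda S(0)+a_N)\mathbf 1_0,
\]
where $\mathbf 1_0$ is the unit for convolution. The free kernels satisfy
\[
0\le C_0-C\lesssim\sqrt s,\qquad |C_0|_{L^{5/2}}+\sup_x|x|C_0(x)\lesssim1,\qquad |\nabla_NC|_{L^1}\lesssim s^{-1/2}.
\]
Put $\Upsilon_0=6\lambda^2(C^3-|C|_{L^3}^3\mathbf 1_0)$. Then $|\Upsilon-\Upsilon_0|_{L^1}\lesssim\sqrt s$ by \ref{A1}, and
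\[
|C*\Upsilon_0|_{L^1}\lesssim|\nabla_NC|_{L^1}\int|x|C^3\lesssim s^{-1/2},\qquad |S(S^2*S^2)|_{L^1}\le|S|_{L^{5/2}}^5\lesssim1 .
\]
Therefore $|S-C|_{L^1}\lesssim s^{-1/2}|S|_{L^1}\le s^{-1/2}(s^{-1}+|S-C|_{L^1})$, which is the claim for large $s$.

Finally, by the infrared bound \cite{FSS}, the symbol of $S_s$ lies between $0$ and $\min\{|S_s|_{L^1},(w-1)^{-1}\}$. Plancherel's identity gives the second bound in (c).
\end{proof}

\subsection{Main results}
Write $\int_0^tu=U(t)=\sum_kU_k(t)\sigma_k$. The lattice version of \eqref{eq:H1}--\eqref{eq:H3} is the Stratonovich system
\begin{equation}\label{eq:lattice}
\dd\varphi+\sum_kB_k\varphi\circ\dd U_k=-M\mu\,\dd t+\sqrt{2M}\,\dd W,\qquad
\nu\,\dd U_k=\ip\mu{B_k\varphi}\,\dd t+\sqrt{2\nu}\,\dd W_k ,
\end{equation}
where $W$ and the $W_k$ are independent standard Brownian motions in $H_N$ and $\mathbb R$. We denote by $(\varphi^N,U^N)$ the solution with $\varphi^N(0)\sim\pi_N$ and $U^N(0)=0$.

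With $Z_k=X_k-\partial_{U_k}$, the generator of \eqref{eq:lattice} is
\[
\operatorname{tr}(MD^2)-\ip{M\mu}{D}+\nu^{-1}\sum_k\big(Z_k^2-(Z_k\cH_N)Z_k\big).
\]
It is symmetric with respect to $\pi_N$ times Lebesgue measure in the variables $U_k$. There is no explosion, because radial cutoffs of the constant function are annihilated by the $X_k$ and their energies tend to zero. For $\tau$ in the linear span of the $\sigma_k$, the semigroup $T_t^{N,\tau}F=\E[e^{i\ip\tau{U(t)}_\cV}F(\varphi(t))\,|\,\varphi(0)]$ is therefore associated with the form
\begin{equation}\label{eq:form}
\cE_N^\tau(F)=\E_{\pi_N}\Big[|M^{1/2}DF|^2+\nu^{-1}|\cX F-i\tau F|_\cV^2\Big].
\end{equation}
We write $\cE_N=\cE_N^0$ and $\DD F=(M^{1/2}DF,\nu^{-1/2}\cX F)$.

By Proposition~\ref{prop:static}(b), the laws of $\bP\varphi$ under $\pi_N$ are tight in $H^{-1/2-\eps}$. From now on $N\to\infty$ along a sequence for which they converge, and $\pi$ is the limiting $\Phi^4_3$ measure. See \cite[Section 7.2]{HM} on the convergence of the whole sequence.

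\begin{defin}
Let $\cC$ be the space of cylinder functions $F=g(\Pi_n\varphi)$ on $H^{-1}(\T^3)$, with $n\in\mathbb N$ and $g\in C_b^1$. For $F\in\cC$, define $\cX F\in\cV$ by $\ip{\cX F}\sigma_\cV=-\ip{\varphi\nabla DF}\sigma$. Define $\DD F$ and $\cE^\tau(F)$ as above, with $\pi$ in place of $\pi_N$.
\end{defin}

Our main result is the existence and the characterization of the continuum limit.

\begin{thm}\label{th:limit}
Assume \ref{A1}--\ref{A2}.
\begin{enumerate}[(i)]
\item The operator $\DD$ is closable in $L^2(\pi)$. Hence every $\cE^\tau$ is closable; let $T_t^\tau$ be the semigroup of its closure.
\item For every $\eps>0$, $(\bP\varphi^N,U^N)$ converges in law in $C([0,\infty);H^{-1/2-\eps}\times H^{-1/2-\eps})$, without further extraction. The law of the limit $(\varphi,U)$ is uniquely determined by $\varphi(0)\sim\pi$, $U(0)=0$ and
\begin{equation}\label{eq:char}
\E\big[e^{i\ip\tau{U(t)-U(s)}_\cV}F(\varphi(t))\,\big|\,(\varphi,U)|_{[0,s]}\big]=(T^\tau_{t-s}F)(\varphi(s))
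\end{equation}
for all $s<t$, all $\tau$ and all $F\in\cC$. In particular, $\varphi$ is a $\pi$-reversible diffusion whose Dirichlet form is the closure of $\cE=\cE^0$.
\item The semigroup $T^0_t$ has a spectral gap. For all $F\in\cC$ and all $k$,
\begin{equation}\label{eq:short}
\lim_{t\to0}\frac{\E|F(\varphi(t))-F(\varphi(0))|^2}{2t}=\cE(F),\qquad \lim_{t\to0}\frac{\E|U_k(t)|^2}{2t}=\frac1\nu .
\end{equation}
\end{enumerate}
\end{thm}

\begin{remark}
By \eqref{eq:short}, the limit has the same mobility and viscosity as the lattice system. The term $\nu^{-1}\E_\pi|\varphi\nabla DF|^2_{\cV^*}$ in $\cE(F)$ is the hydrodynamic contribution to the mobility introduced by Kawasaki \cite{Kaw}. Thus the fluid neither freezes nor decouples from the order parameter.
\end{remark}

Theorem~\ref{th:limit} rests on the following uniform approximation result.

\begin{thm}\label{th:reg}
Assume \ref{A1}--\ref{A2}. There is $c>0$ such that, for all integers $L\ge c$ and all $N\ge cL$, there is a symmetric Markov operator $J$ on $L^2(\pi_N)$ with the following properties. Let $F,\Psi\in C^1_b(H_N)$ satisfy $|F|,|\Psi|\le1$ and $\cE_N(F),\cE_N(\Psi)\le1$.
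\begin{enumerate}[(i)]
\item $JF=g(\Pi_{cL}\varphi)$, where $|g|_{C^2_b}\le c_L$. Moreover, $\|DJF\|_2\le c_L\|F\|_2$. The constant $c_L$ does not depend on $N$ or $F$.
\item $\|JF-F\|_2\le cL^{-2}$ and $\cE_N(JF)\le c$.
\item If $\partial$ is $X_k$, or the derivative along a normalized real Fourier mode, and the corresponding frequency is at most $L^{1/2}$, then $|\E[\Psi\,(\partial JF-\partial F)]|\le cL^{-1/50}$.
\end{enumerate}
\end{thm}

\section{Proof of Theorem \ref{th:reg}}\label{sec:reg}
Throughout this section $\varphi\sim\pi_N$. We first study the measure, and then construct $J$.

\subsection{Gaussian observations}
Let $\mathsf B$ be an independent standard Brownian motion in $H_N$, and put $Y_s=s\varphi+\mathsf B_s$. Given $Y|_{[0,s]}$, the law of $\varphi$ is $\pi_{s,Y_s}$. We denote the corresponding expectation by $\E_s$, and the mean and covariance by $m_s$ and $\Sigma_s$. The filtering equations (see \cite{CE,BBD}) state that
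\begin{equation}\label{eq:filter}
\dd Y_s=m_s\,\dd s+\dd\mathsf W_s,\qquad \dd\,\E_sG=\ip{\Cov_s(G,\varphi)}{\dd\mathsf W_s},
\end{equation}
for a Brownian motion $\mathsf W$. Integration by parts under $\pi_{P,h}$ gives
\begin{equation}\label{eq:ibp}
\E_{P,h}[(w+P)\varphi-\beta]=h,\qquad \E_{P,h}DG=\Cov_{P,h}\big(G,(w+P)\varphi-\beta\big).
\end{equation}
Set $\beta_s=\E_s\beta$, $\delta_s=C_s\beta_s$ and $E_s=\Sigma_s-C_s$. Then
\begin{equation}\label{eq:beta}
\delta_s=m_s-C_sY_s,\qquad \dd\beta_s=C_s^{-1}E_s\,\dd\mathsf W_s,\qquad\beta_0=0 .
\end{equation}

\begin{lem}\label{lem:sup}
For $1\le n<N/2$ we have $\big\||\Pi_n\varphi|_{L^\infty(\T^3)}\big\|_p\lesssim n^{1/2+\eps}$. At a lattice site, $\|\varphi(x)\|_p\lesssim N^{1/2}$.
\end{lem}

\begin{proof}
By \eqref{eq:filter}, $\ip\varphi g=\int_0^\infty\ip{\Sigma_sg}{\dd\mathsf W_s}$. By Proposition~\ref{prop:static},
\[
|\Sigma_sg|\lesssim\min\{(1+s)^{-1/4}|g|_{L^1},\,(1+s)^{-1}|g|\}.
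\]
Splitting the quadratic variation at $s=n^2$ gives $\|\ip\varphi g\|_p\lesssim n^{1/2}|g|_{L^1}+n^{-1}|g|$. The second claim follows with $n=N$. For a Dirichlet kernel centred at any point of $\T^3$ we have $|g|_{L^1}\lesssim\log^3(2n)$ and $|g|\lesssim n^{3/2}$. The first claim then follows from Bernstein's inequality $|\Pi_n\varphi|_{L^\infty}\lesssim n^{3/p}|\Pi_n\varphi|_{L^p}$ with $p$ large.
\end{proof}

\subsection{Uniform Poincar\'e inequalities}

\begin{lem}\label{lem:cov}
Let $s\ge1$, and let $0\le P\le s$ be a multiplier such that $P+\frac13\min\{w,s\}>4K\sqrt s$. Then
\[
\Sigma_{P,h}\le\Big(P+\tfrac13\min\{w,s\}-4K\sqrt s\Big)^{-1}\qquad\forall\,h\in H_N .
\]
\end{lem}

\begin{proof}
By Proposition~\ref{prop:static}(a), the kernel of $\Sigma_{s,h}-\frac12S_s$ is bounded in absolute value by $\frac12S_s$. Its operator norm is thus at most $\frac12|S_s|_{L^1}$. Hence, as operators,
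\[
\Sigma_{s,h}\le\Theta:=\tfrac12(C_s+s^{-1})+Ks^{-3/2},\qquad
\Theta^{-1}\ge s+\frac{sw}{2s+w}-4K\sqrt s\ge s+\tfrac13\min\{w,s\}-4K\sqrt s .
\]
By continuity we may assume $Q:=s-P>0$. Let $\varphi\sim\pi_{P,h}$ and $Y=Q\varphi+Q^{1/2}\xi$, with $\xi$ an independent standard Gaussian. Minus the logarithm of the density of $Y$ has Hessian
\[
Q^{-1}-\Sigma_{s,h+Y}\ge Q^{-1}-\Theta>0 .
\]
The Brascamp--Lieb inequality \cite{BL} gives $Q\Sigma_{P,h}Q+Q=\Cov(Y)\le(Q^{-1}-\Theta)^{-1}$. Since $Q$ and $\Theta$ commute, this means $\Sigma_{P,h}\le(\Theta^{-1}-Q)^{-1}$.
\end{proof}

Fix a smooth radial function $0\le\chi\le1$, equal to $1$ on the unit ball and supported in the ball of radius $2$. Fix an integer $\alpha\ge1$ with $\alpha^2\ge16K$. For $L\ge2\alpha$ and $N\ge16\alpha L$, define the multipliers
\begin{equation}\label{eq:A}
A=\Big(\frac{L^2}{\jq}+\alpha L\Big)\chi\Big(\frac q{\alpha L}\Big),\qquad \Gamma=\Big(\frac{L^4}{\jq^2}+\alpha^2L^2\Big)^{-1}.
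\end{equation}
They satisfy $A^2\le2\Gamma^{-1}\le4L^4$, $\jq A\lesssim L^2$ and $\Gamma\le\min\{\jq^2L^{-4},L^{-2}\}$.

\begin{prop}\label{prop:poinc}
For all $h\in H_N$, $r\ge0$ and $G\in C^1_b(H_N)$,
\begin{gather}
\Var_{r,h}G\lesssim(1+r)^{-1}\,\E_{r,h}|DG|^2,\label{eq:iso}\\
\Sigma_{A^2,h}\le2\Gamma,\qquad \Var_{A^2,h}G\lesssim L^{-4}\,\E_{A^2,h}|DG|_{H^1}^2 .\label{eq:aniso}
\end{gather}
\end{prop}

\begin{proof}
We use the standard localization argument \cite{CE}. Let $\Gamma_0>0$ be a multiplier, and suppose that $\Sigma_{P+t\Gamma_0^{-1},h}\le\gamma(t)\Gamma_0$ for all $t\ge0$ and all $h$. For $\varphi\sim\pi_{P,h}$, observe $t\Gamma_0^{-1}\varphi+\Gamma_0^{-1/2}\mathsf B_t$. As in \eqref{eq:filter},
\[
\frac{\dd}{\dd t}\E\Var_tG=-\E|\Gamma_0^{-1/2}\Cov_t(G,\varphi)|^2\ge-\gamma(t)\,\E\Var_tG .
\]
For large $t$ the conditional law has a potential with Hessian at least $(t-c_0)\Gamma_0^{-1}$, where $c_0$ depends on $N$ and $\Gamma_0$ but not on $t$. Applying the Brascamp--Lieb inequality at time $t$, we obtain
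\[
\Var_{P,h}G\le\Big(\liminf_{t\to\infty}t^{-1}e^{\int_0^t\gamma}\Big)\,\E_{P,h}\ip{DG}{\Gamma_0DG}.
\]
The choice $\Gamma_0=1$, $P=r$ and $\gamma(t)=|S_{r+t}|_{L^1}$ gives \eqref{eq:iso}, by Proposition~\ref{prop:static}.

For \eqref{eq:aniso}, apply Lemma~\ref{lem:cov} to $A^2+t\Gamma^{-1}$ with $s=4(1+t)L^4$. If $|q|\le\alpha L$, then $A^2\ge\Gamma^{-1}$. If $|q|>\alpha L$, then $\Gamma^{-1}\le2\alpha^2L^2\le\frac13\min\{w,s\}$. Also, $4K\sqrt s\le\frac12\sqrt{1+t}\,\Gamma^{-1}$ by the choice of $\alpha$. We may therefore take $\Gamma_0=\Gamma$, $P=A^2$ and $\gamma(t)=(1+t-\frac12\sqrt{1+t})^{-1}$. Then $\gamma(0)=2$ and $\int_0^t\gamma\le\log(1+t)+O(1)$.
\end{proof}

\subsection{Uniform estimates on the cubic term}
The Fourier coefficients of $\beta$ are not expected to be bounded in $N$. We show that their conditional expectations grow more slowly than any power of the precision $s$.

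\begin{prop}\label{prop:cubic}
For $1\le n^2\le s$ we have $\|\Pi_n\beta_s\|_p\lesssim n^{3/2}s^\eps$.
\end{prop}

\begin{proof}
For $s\ge1$ put $e_s(x)=\int|E_s(x,x')|\,\dd x'$ and
\[
\Phi_s=\Big(\frac1s\int_s^{2s}|\delta_r|^2\,\dd r\Big)^{1/2},\qquad
\Xi_s=\Big(\int_s^{2s}r^2|e_r|^2\,\dd r\Big)^{1/2},\qquad
d_p(s)=1+\sup_{1\le r\le s}r^{1/4}\|\Phi_r\|_p .
\]
Proposition~\ref{prop:static} gives $e_r\lesssim1/r$ pointwise, and $|E_r|_{HS}\lesssim(1+r)^{-1/4}$. By \eqref{eq:beta} and the Burkholder--Davis--Gundy (BDG) inequality, $\|\delta_s\|_p\lesssim s^{1/4}$. Hence
\begin{equation}\label{eq:crude}
d_p(s)\lesssim s^{1/2}\qquad\forall\,s\ge1 .
\end{equation}
Until the last step we assume $s\le RN^2$, where $R$ is arbitrary and constants may depend on it. The exponent $\eta>0$ is small.

\smallskip\noindent\emph{First estimate.}
For $r\in[s,2s]$, the martingale $C_s\beta_r$ has norm between $|\delta_r|$ and $2|\delta_r|$. Its quadratic variation on $[s,2s]$ is at least $\int_s^{2s}|E_r|_{HS}^2\,\dd r$. The Jensen and BDG inequalities give
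\begin{equation}\label{eq:mart}
\|\delta_s\|_p\lesssim\|\Phi_s\|_p,\qquad \Big\|\Big(\int_s^{2s}|E_r|_{HS}^2\,\dd r\Big)^{1/2}\Big\|_p\lesssim\|\Phi_{2s}\|_p .
\end{equation}
Split the integral defining $e_r$ at distance $r^{-1/2+2\eta/3}$. Inside, use the Cauchy--Schwarz inequality. Outside, use $|E_r|\le2C_r+|S_r-C_r|$ pointwise, Proposition~\ref{prop:static}(c), and the exponential decay of $C_r$ at scale $r^{-1/2}\gtrsim N^{-1}$. This yields $|e_r|\lesssim r^{-3/4+\eta}|E_r|_{HS}+r^{-3/2}$. By \eqref{eq:mart},
\begin{equation}\label{eq:Xi}
\|\Xi_s\|_p\lesssim s^\eta d_p(2s).
\end{equation}
Real Fourier modes are bounded, so $|\Pi_nC_r^{-1}E_r|_{HS}\lesssim n^{3/2}r|e_r|$ for $r\ge n^2$. Also $|\Pi_n\beta_{n^2}|\lesssim n^2|\delta_{n^2}|$. Integrating \eqref{eq:beta} over dyadic intervals from $n^2$ to $s$, we get
\begin{equation}\label{eq:band}
\|\Pi_n\beta_s\|_p\lesssim n^{3/2}s^\eta d_p(2s),\qquad n^2\le s .
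\end{equation}

\smallskip\noindent\emph{Second estimate.}
Let $\mathsf H(s)$ be the relative entropy of the law of $Y_s/s$ with respect to the Gaussian law obtained when $\varphi$ is replaced by $\phi$. The likelihood ratio of the two observation paths depends only on the endpoint $Y_s$, and the difference of their drifts is $\delta$. By Girsanov's theorem,
\[
\mathsf H(s)=\frac12\int_0^s\E|\delta_r|^2\,\dd r .
\]
The gradient of the logarithm of the ratio, in the variable $Y_s/s$, is $s\delta_s$. The HWI inequality \cite{OV} states that, for a log-concave reference measure on a Euclidean space, the relative entropy is at most the Wasserstein distance $W_2$ times the square root of the relative Fisher information. We use the scalar product of $H^{1/2-\eta}$. Then $W_2\lesssim1$ by Proposition~\ref{prop:static}(b), and
\[
\mathsf H(s)\lesssim s\,\big(\E|\delta_s|^2_{H^{-1/2+\eta}}\big)^{1/2}.
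\]
By \eqref{eq:mart} and \eqref{eq:band}, summing over dyadic $n$,
\[
\E|\delta_s|^2_{H^{-1/2+\eta}}\lesssim s^{-1/2+\eta}\E|\delta_s|^2+\sum_{n^2\le s}n^{-1+2\eta}s^{-2}\E|\Pi_n\beta_s|^2\lesssim s^{-1+3\eta}d_2(2s)^2 .
\]
Since $s\,\E\Phi_s^2\le2\mathsf H(2s)$, it follows that $d_2(s)^2\lesssim s^{2\eta}d_2(4s)$. We iterate this $j$ times, enlarging $R$, and then use \eqref{eq:crude}. The result is $d_2(s)\lesssim s^{2\eta+2^{-j-1}}$. Hence $d_2(s)\lesssim s^\eps$.

\smallskip\noindent\emph{Third estimate.}
To obtain higher moments, regard $\Phi_s$ as a functional of $\mathsf W$. The derivative of $m_r$ with respect to $Y_r$ is $\Sigma_r$. By \eqref{eq:filter}, the Malliavin derivative of $Y_r$ at time $t\le r$ is therefore the solution of $\partial_r\mathcal P_{t,r}=\Sigma_r\mathcal P_{t,r}$, $\mathcal P_{t,t}=I$. That of $\delta_r$ is $E_r\mathcal P_{t,r}$. The Cauchy--Schwarz inequality gives
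\[
|\mathsf D_t\Phi_s|^2\le\frac1s\int_{s\vee t}^{2s}|\mathcal P_{t,r}^{*}g_r|^2\,\dd r,\qquad g_r=E_r\frac{\delta_r}{|\delta_r|},\qquad |g_r|\lesssim\frac1s,\quad|g_r|_{L^1}\le|e_r| ,
\]
with $g_r=0$ when $\delta_r=0$.

By Proposition~\ref{prop:static}(a), the kernel of $\mathcal P_{t,r}$ is non-negative and is dominated by that of the convolution operator $\mathcal K_{t,r}=\exp(\int_t^rS_v\,\dd v)$. The kernel of $\mathcal K_{t,r}$ has $L^1$ norm $\lesssim s/(1+t)$. The kernel of $\mathcal K_{t,r}-I=\int_t^rS_v\mathcal K_{v,r}\,\dd v$ thus has $L^2$ norm $\lesssim s(1+t)^{-1/4}$. Consequently,
\[
|\mathsf D_t\Phi_s|\lesssim\min\big\{(1+t)^{-1},\ s^{-1}+s^{-1/2}(1+t)^{-1/4}\Xi_s\big\}.
\]
Use the second bound for $t\le\sqrt s$ and the first one for $t>\sqrt s$. The Clark--Ocone formula and the BDG and Doob inequalities yield
\[
\|\Phi_s-\E\Phi_s\|_p\lesssim s^{-1/4}+s^{-3/8}\|\Xi_s\|_p .
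\]
Together with \eqref{eq:Xi} and the second estimate, this gives $s^{1/4}\|\Phi_s\|_p\lesssim s^\eps+s^{-1/10}d_p(2s)$. Five iterations starting from \eqref{eq:crude} show that $d_p(s)\lesssim s^\eps$. By \eqref{eq:band}, the proposition holds for $s\le N^2$.

\smallskip\noindent\emph{Beyond the lattice scale.}
Let $s>N^2$; we may assume $n\le N$. Since $|a_N|\lesssim N$, the potential of $\pi_{N^2,h}$ has Hessian at least $N^2/2$. Let $e$ be a normalized real Fourier mode. The $L^p$ Poincar\'e inequality for uniformly log-concave measures and Lemma~\ref{lem:sup} give
\[
\|\ip{\beta-\beta_{N^2}}e\|_p\lesssim N^{-1}\|(3\lambda\varphi^2+a_N)e\|_p\lesssim1 .
\]
By Jensen's inequality, $\|\Pi_n(\beta_s-\beta_{N^2})\|_p\lesssim n^{3/2}$.
\end{proof}

\subsection{Approximate integration by parts}
The next lemma allows us to replace $\beta$ by $\beta_r$ in \eqref{eq:ibp}. For $G\in C^1_b(H_N)$ we write $[G]=\sup|G|+\|DG\|_2$.

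\begin{lem}\label{lem:ibp}
Let $1\le n^2\le r$, and let $T=\Pi_nT\Pi_n$ be antisymmetric. Then
\begin{align}
\|\Pi_n\Cov_r(G,\beta)\|_2&\lesssim n^{3/2}r^{-1/5}[G],\label{eq:ibp1}\\
|\E\ip{DG}{T(w\varphi-\beta_r)}|&\lesssim|T|_{op}\,n^4r^{-1/6}[G].\label{eq:ibp2}
\end{align}
\end{lem}

\begin{proof}
Put $r_j=2^jr$ and $G_j=\E_{r_j}G$. Orthogonality of martingale increments gives
\[
\Cov_r(G,\beta)=\sum_{j\ge0}\E_r\big[(G_{j+1}-G_j)(\beta_{r_{j+1}}-\beta_{r_j})\big].
\]
By \eqref{eq:iso}, $\|G_{j+1}-G_j\|_2\lesssim r_j^{-1/2}[G]$. Interpolating with the uniform bound, $\|G_{j+1}-G_j\|_4\lesssim r_j^{-1/4}[G]$. Now \eqref{eq:ibp1} follows from Proposition~\ref{prop:cubic} with $p=4$.

Let $V=wY_r/r-\beta_r$. Since $Y_r/r-\varphi$ is centred and independent of $\varphi$, the expectation in \eqref{eq:ibp2} equals $\E\ip{\E_rDG}{TV}$. By \eqref{eq:ibp},
\[
\E_rDG=C_r^{-1}f-\Cov_r(G,\beta),\qquad f=\Cov_r(G,\varphi).
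\]
Here $f$ is the gradient of $\E_rG$ as a function of $Y_r$. The gradient of minus the logarithm of the density of $Y_r$ is $Y_r/r-m_r=C_rV$. As $C_r^{-1}TC_r^{-1}$ is antisymmetric, an integration by parts in $Y_r$ gives
\[
\E\ip{C_r^{-1}f}{TV}=\E\ip f{C_r^{-1}TC_r^{-1}\,C_rV}=0 .
\]
The remaining term is bounded by \eqref{eq:ibp1}, because $\|\Pi_nV\|_2\lesssim n^{5/2}r^\eps$ by the infrared bound and Proposition~\ref{prop:cubic}.
\end{proof}

\subsection{The regularizing operator}
Let $A$ be as in \eqref{eq:A}, let $\xi$ be an independent standard Gaussian in $H_N$, and put
\[
y=A\varphi+\xi,\qquad \hF(y)=\E[F|y],\qquad JF(\varphi)=\E[\hF(y)|\varphi],\qquad\tF=F-\hF(y).
\]
Then $J$ is a symmetric Markov operator. The law of $\varphi$ given $y$ is $\pi_{A^2,Ay}$. Let $F$ be as in Theorem~\ref{th:reg}, and set $v=\Var(F|y)$ and $f=\E[\tF\varphi|y]$. We have
\[
D\hF=Af,\qquad DJF=\E[AD\hF|\varphi].
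\]
By \eqref{eq:aniso}, $\E v\lesssim L^{-4}$ and $|\Gamma^{-1/2}f|^2\le2v$. Hence $|D\hF|^2\le4v\le4$, and
\begin{equation}\label{eq:basic}
\|\tF\|_2+\|D\hF\|_2\lesssim L^{-2},\qquad\|f\|_2\lesssim L^{-3},\qquad\E|AD\hF|_{H^1}^2\lesssim1,\qquad|AD\hF|_{H^1}\lesssim L^2 .
\end{equation}
The function $JF$ is a Gaussian average of $\hF$, evaluated at $A\varphi$. This and $\E v\le\|F\|_2^2$ prove Theorem~\ref{th:reg}(i). By \eqref{eq:basic}, $\|JF-F\|_2\lesssim L^{-2}$ and $\E|DJF|_{H^1}^2\lesssim1$.

Below, $\Xi\prec b$ means that $\|\Xi\|_p\lesssim(nL)^\eps b$ for all $p$ and $\eps$. Here $n$ is the frequency parameter in use, or $n=1$ if there is none. By H\"older's inequality and interpolation, for every fixed exponent $j$,
\begin{equation}\label{eq:holder}
\|X\|_2\le a,\quad\|X\|_4\lesssim aL^{j},\quad\Xi\prec b\qquad\Longrightarrow\qquad\|X\Xi\|_2\lesssim ab\,(nL)^\eps .
\end{equation}
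We also fix the intermediate scales
\[
\kappa=L^{11/20},\qquad\ell=L^{3/5},
\]
and take $L$ so large that $100\kappa\le\ell\le L/100$. Let $\cV_\kappa=\Pi_\kappa\cV$.

\smallskip\noindent\emph{Commutator with the gradient.}
We claim that
\begin{equation}\label{eq:grad}
\big\|\Pi_n\big(\E[DF|y]-AD\hF\big)\big\|_2\lesssim n^{3/2}L^{-2+\eps},\qquad1\le n\le L .
\end{equation}
By \eqref{eq:ibp}, the difference equals $wf-\E[\tF\beta|y]$. First, $\|\Pi_nwf\|_2\lesssim n^3L^{-4}\le n^{3/2}L^{-2}$. Next, the claim concerns only the law of $(\varphi,y)$. With $r=L^{10}$, we may thus realize $y$ as $AY_r/r+(1-A^2/r)^{1/2}\xi'$, where $\xi'$ is a new independent standard Gaussian. Then
\[
\E[\tF\beta|y]=\E[\tF\beta_r|y]+\E[\Cov_r(F,\beta)|y].
\]
The first term is bounded by Proposition~\ref{prop:cubic} and \eqref{eq:holder}, and the second one by \eqref{eq:ibp1}. This proves \eqref{eq:grad}. Conditioning on $\varphi$, we get the same bound for $\Pi_n(JDF-DJF)$.

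\smallskip\noindent\emph{High velocity modes.}
We have $X_kJF=-\ip{\bP\varphi\,\nabla DJF}{\sigma_k}$, and $DJF$ has frequencies at most $2\alpha L$. Put $n_0=4\alpha L$. Decomposing $\bP\varphi$ into $\Pi_{n_0}\varphi$ and dyadic shells, we find
\[
|(1-\Pi_\kappa)\cX JF|_\cV\lesssim\Big(\kappa^{-1}|\Pi_{n_0}\varphi|_{L^\infty}+\sum_{n=2^jn_0}n^{-1}|(\Pi_{2n}-\Pi_n)\bP\varphi|_{L^\infty}\Big)|DJF|_{H^1}.
\]
By Lemma~\ref{lem:sup}, the bracket is $\prec L^{1/2}/\kappa$. The same bound with $\kappa$ replaced by $1$ holds for $\cX JF$. By \eqref{eq:basic} and \eqref{eq:holder},
\begin{equation}\label{eq:high}
\|(1-\Pi_\kappa)\cX JF\|_2\lesssim L^{-1/20+\eps},\qquad\|\cX JF\|_4\lesssim L^3 ,
\end{equation}
where the moments refer to the norm of $\cV$.

\subsection{Commutator with the transport}

\begin{prop}\label{prop:comm}
Let $\Psi:H_N\to\cV_\kappa$ be measurable, with $\E|\Psi|_\cV^2\le1$ and $|\Psi|_\cV\le L^{10}$. Then
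\[
\big|\E\ip\Psi{\cX JF}_\cV-\E\ip{J\Psi}{\cX F}_\cV\big|\lesssim L^{-1/50}.
\]
\end{prop}

\begin{proof}
Sums over $k$ run over the basis of $\cV_\kappa$, which has $O(\kappa^3)$ elements. Put $\hP(y)=\E[\Psi|y]=\sum_k\hP_k\sigma_k$. As for $\hF$, we have
\[
|D\hP|^2:=\sum_k|D\hP_k|^2\le4\,\E[|\Psi|_\cV^2\,|\,y].
\]
Thus \eqref{eq:holder} applies to $|\Psi|_\cV$, $|\hP|_\cV$ and $|D\hP|$ with $a\lesssim1$; we use this without further mention. For $\sigma\in\cV_\kappa$,
\[
|\sigma|_{L^\infty}\lesssim\kappa^{1/2}|\sigma|_\cV,\qquad\sum_k|\sigma_k|_{L^\infty}^2\lesssim\kappa,\qquad|\nabla\sigma_k|_{L^\infty}\lesssim1,\qquad|B_\sigma g|_{H^{-1}}\lesssim|\sigma|_{L^\infty}|g| .
\]
The quantity to be estimated is
\[
\mathcal I(B)=\E\ip{AD\hF}{B_\Psi\varphi}-\E\ip{DF}{B_{\hP}\varphi}.
\]
Let $\theta=1-\chi(q/\ell)$, $B^\sharp_\sigma=\theta B_\sigma\theta$ and $B^\flat_\sigma=B_\sigma-B^\sharp_\sigma$. Then $\mathcal I(B)=\mathcal I(B^\flat)+\mathcal I(B^\sharp)$.

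\smallskip\noindent\emph{Low frequencies.}
We have $B^\flat_\sigma=\Pi_{3\ell}B^\flat_\sigma\Pi_{3\ell}$. On these modes $\varphi$ is almost determined by $y$. Indeed,
\[
z:=A^{-1}\Pi_{3\ell}y=\Pi_{3\ell}\varphi+\zeta,\qquad|\zeta|_{L^\infty}\prec\ell^{5/2}L^{-2}=L^{-1/2},\qquad|z|_{L^\infty}\prec\ell^{1/2}.
\]
Both $DF$ and $AD\hF$ are bounded in $H^1$ in mean square. Replacing $\varphi$ by $z$ in the two terms of $\mathcal I(B^\flat)$ therefore costs $O(\kappa^{1/2}L^{-1/2+\eps})$. After conditioning on $y$, what remains is
\[
\E\ip{AD\hF-\E[DF|y]}{B^\flat_{\hP}z}.
\]
Since $|B^\flat_\sigma z|\lesssim|\sigma|_\cV\,\ell\,|z|_{L^\infty}$, estimate \eqref{eq:grad} bounds this by $O(\ell^3L^{-2+\eps})$. Altogether, $|\mathcal I(B^\flat)|\lesssim L^{-1/5+\eps}$.

\smallskip\noindent\emph{An identity for high frequencies.}
Let $R_\sigma=AB^\sharp_\sigma-B^\sharp_\sigma A$ and $R_k=R_{\sigma_k}$, so that
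\begin{equation}\label{eq:rot}
AB^\sharp_\sigma\varphi=B^\sharp_\sigma y-B^\sharp_\sigma\xi+R_\sigma\varphi .
\end{equation}
Define $g_k(\varphi,\xi)=\hP_k(y)\,\tF$. Its gradients in $\xi$ and in $\varphi$ are, respectively,
\begin{equation}\label{eq:gk}
h_k=\tF\,D\hP_k-\hP_k\,D\hF,\qquad Dg_k=\hP_k\,(DF-AD\hF)+\tF\,AD\hP_k=\hP_kDF+Ah_k .
\end{equation}
For fixed $\varphi$, both $h_k$ and $D\hF$ are gradients in $\xi$, and $B^\sharp_\sigma$ is antisymmetric. Gaussian integration by parts gives $\E\ip{h_k}{B_k^\sharp\xi}=0$ and $\E\ip{D\hF}{B^\sharp_\Psi\xi}=0$. Also, $\E[\tF|y]=0$. By \eqref{eq:rot} we thus have
\begin{align*}
\E\ip{AD\hF}{B^\sharp_\Psi\varphi}&=\E\ip{D\hF}{B^\sharp_{\hP}y}+\E\ip{D\hF}{R_\Psi\varphi},\\
\sum_k\E\ip{Dg_k}{B^\sharp_k\varphi}&=\E\ip{DF}{B^\sharp_{\hP}\varphi}-\E\ip{D\hF}{B^\sharp_{\hP}y}+\sum_k\E\ip{h_k}{R_k\varphi}.
\end{align*}
Combining the two lines and using $\E[\tF\varphi|y]=f$,
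\begin{equation}\label{eq:sharp}
\mathcal I(B^\sharp)=\E\ip{D\hF}{R_{\Psi-\hP}\varphi}+\sum_k\E\ip{D\hP_k}{R_kf}-\sum_k\E\ip{Dg_k}{B_k^\sharp\varphi}.
\end{equation}

\smallskip\noindent\emph{The terms containing $R$.}
Let $(\rho_n)$ be a smooth dyadic partition of unity, with $\rho_n$ supported in $n/2\le|q|\le2n$ for $n\ge2$. Only $n\ge\ell/2$ occur below. Suppose that a symbol $a$ is supported in this shell and that its derivatives of order $j$ are $O(a_0n^{-j})$. Its kernel $k_a$ then satisfies $\int|x||k_a|\lesssim a_0/n$. Writing the commutator as an integral against $k_a(x')(\sigma(x-x')-\sigma(x))$, we get
\begin{equation}\label{eq:kernel}
|[a,B_\sigma]g|\lesssim a_0\min\big\{|\nabla\sigma|\,|g_n|_{L^\infty},\ |\nabla\sigma|_{L^\infty}|g_n|\big\},\qquad\sigma\in\cV_\kappa .
\end{equation}
Here $g_n$ is a smooth localization of $\bP g$ to $|q|\approx n$. We apply this to $a=\rho_nA$, with $a_0=L^2/n$, and to $a=\rho_nC_0$, with $a_0=n^{-2}$. Because of the projections $\bP$, the lattice symbols $C_0$ and $w$ can be cut off smoothly outside the cube $|q|_\infty\le N/2$, so they do satisfy the symbol bounds.

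By \eqref{eq:kernel} and Lemma~\ref{lem:sup},
\[
\sup_{\sigma\in\cV_\kappa,\ |\sigma|_\cV\le1}|R_\sigma\varphi|\prec L^2\ell^{-1/2},\qquad|R_k|_{op}\lesssim L^2/\ell .
\]
By \eqref{eq:basic}, the first two terms of \eqref{eq:sharp} are $O(\ell^{-1/2}L^\eps)$ and $O(\kappa^{3/2}\ell^{-1}L^{-1})$.

\smallskip\noindent\emph{The last term.}
For dyadic $n\ge\ell/2$, write $B^\sharp_\sigma\rho_n=T_{\sigma,n}w+b_{\sigma,n}$, where
\[
T_{\sigma,n}=\tfrac12\big(B^\sharp_\sigma\rho_nC_0+\rho_nC_0B^\sharp_\sigma\big),\qquad b_{\sigma,n}=\tfrac12[B^\sharp_\sigma,\rho_nC_0]\,w .
\]
Both operators involve only frequencies $n/4\le|q|\le4n$, and $T_{\sigma,n}$ is antisymmetric. Let $r_n=(nL)^{100}$, and take the observation $Y$ independent of $\xi$. For each fixed $\xi$ we have $[g_k]\lesssim L^{12}$, and $|T_{\sigma_k,n}|_{op}\lesssim1$. By \eqref{eq:ibp2},
\begin{equation}\label{eq:last}
\sum_k\E\ip{Dg_k}{B^\sharp_k\varphi}=\sum_{n}\sum_k\E\ip{Dg_k}{b_{\sigma_k,n}\varphi+T_{\sigma_k,n}\beta_{r_n}}+O(L^{-1}).
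\end{equation}
Estimate \eqref{eq:kernel}, Lemma~\ref{lem:sup} and Proposition~\ref{prop:cubic} give
\begin{gather*}
\sup_{\sigma\in\cV_\kappa,\ |\sigma|_\cV\le1}|b_{\sigma,n}\varphi|_{H^{-1}}\prec n^{-1/2},\qquad|Ab_{\sigma_k,n}|_{op}\lesssim L^2/n,\\
|T_{\sigma,n}\beta_{r_n}|_{H^{-1}}\lesssim|\sigma|_{L^\infty}\,n^{-2}|\Pi_{4n}\beta_{r_n}|,\qquad n^{-2}|\Pi_{4n}\beta_{r_n}|\prec n^{-1/2}.
\end{gather*}
Insert \eqref{eq:gk} in \eqref{eq:last}. For each $n$ there are three terms. Using \eqref{eq:basic}, and $\jq A\lesssim L^2$ in the third one, we obtain
\begin{align*}
\big|\E\ip{DF-AD\hF}{b_{\hP,n}\varphi+T_{\hP,n}\beta_{r_n}}\big|&\lesssim\kappa^{1/2}n^{-1/2}(nL)^\eps,\\
\Big|\sum_k\E\big[\tF\ip{D\hP_k}{Ab_{\sigma_k,n}\varphi}\big]\Big|=\Big|\sum_k\E\ip{D\hP_k}{Ab_{\sigma_k,n}f}\Big|&\lesssim\kappa^{3/2}\,\frac{L^2}n\,L^{-3},\\
\Big|\sum_k\E\big[\tF\ip{D\hP_k}{AT_{\sigma_k,n}\beta_{r_n}}\big]\Big|&\lesssim L^{-2}\,L^2\,\kappa^{1/2}n^{-1/2}(nL)^\eps .
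\end{align*}
After summation over $n\ge\ell/2$, the largest contribution is $(\kappa/\ell)^{1/2}L^\eps=L^{-1/40+\eps}$. This proves the proposition.
\end{proof}

\subsection{Conclusion of the proof}
Let $\Theta$ be $\Pi_\kappa\cX JF$, set to zero where its norm exceeds $L^9$. By \eqref{eq:high}, the truncation changes it by $O(L^{-3})$ in mean square norm. If $\|\Theta\|_2\ge L^{-1}$, Proposition~\ref{prop:comm} with $\Psi=\Theta/\|\Theta\|_2$ gives $\|\Theta\|_2\le\|\cX F\|_2+O(L^{-1/50})$. Using \eqref{eq:high} again, $\|\cX JF\|_2\lesssim1$. This completes the proof of (ii).

For (iii), let $\Psi$ be the scalar function in the statement. Estimate \eqref{eq:grad}, or Proposition~\ref{prop:comm} applied to $\Psi\sigma_k$, shows that
\[
\E[\Psi\,\partial JF]=\E[J\Psi\,\partial F]+O(L^{-1/50}).
\]
Since $\|J\Psi-\Psi\|_2\lesssim L^{-2}$ and $\|\partial F\|_2\lesssim1$, Theorem~\ref{th:reg} follows.\qed

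\section{Passage to the limit as $N\to\infty$}\label{sec:lim}
We now prove Theorem~\ref{th:limit}. By Skorokhod's theorem, we may realize $\varphi_N\sim\pi_N$ and $\varphi\sim\pi$ on one probability space $\Omega$, with $\bP\varphi_N\to\varphi$ almost surely in $H^{-1}$. By Lemma~\ref{lem:sup}, the convergence also holds in $L^2(\Omega;H^{-1})$. We regard $L^2(\pi_N)$ and $L^2(\pi)$ as subspaces of $L^2(\Omega)$. Through Fourier coefficients, all gradients $\DD F$ take values in $\ell^2\times\cV$.

Suppose that $g_N\to g$ in $C^1_{loc}$, with uniform $C^1_b$ bounds. Multiplication by a trigonometric polynomial of fixed degree is continuous on $H^{-1}$. Hence, for $G_N=g_N(\Pi_n\varphi_N)$ and $G=g(\Pi_n\varphi)$,
\begin{equation}\label{eq:cyl}
(G_N,\DD G_N)\to(G,\DD G)\quad\text{strongly in }L^2(\Omega).
\end{equation}

\subsection{Convergence of the forms}
Let $\mathfrak G$ be the closure of the graph of $\DD$ on $\cC$. It is a closed subspace, hence weakly closed.

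\begin{lem}\label{lem:weak}
Let $F_N$ belong to the domain of $\cE_N$, and suppose that $(F_N,\DD F_N)\rightharpoonup(F,\Theta)$ in $L^2(\Omega)$ along a subsequence. Then $(F,\E[\Theta|\varphi])\in\mathfrak G$. If the $F_N$ are uniformly bounded and $F=0$, then $\E[\Theta|\varphi]=0$.
\end{lem}

\begin{proof}
Assume first that the $F_N$ are uniformly bounded. By density and homogeneity we may suppose that they satisfy the hypotheses of Theorem~\ref{th:reg}. Denote the operator of that theorem by $J_L$. By part (i) and the Arzel\`a--Ascoli theorem, along a diagonal subsequence $J_LF_N$ converges as in \eqref{eq:cyl} to some $G_L\in\cC$, for every $L$. By part (ii), $F_N\to F$ strongly, $G_L\to F$ strongly, and $\DD G_L$ is bounded. By part (iii), for every $\Psi\in\cC$ and every fixed component of $\DD$,
\[
\E[\Psi\,(\DD G_L-\Theta)]\to0\qquad\text{as }L\to\infty .
\]
Thus $\DD G_L\rightharpoonup\E[\Theta|\varphi]$, which gives the first claim. If $F=0$, the last bound in part (i) gives $DG_L=0$ almost surely. Then $\DD G_L=0$, and the second claim follows.

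In general, truncate $F_N$ at the levels $\pm R$. This does not increase the energy. It changes $F_N$ and $\DD F_N$ by $O(1/R)$ in $L^1(\Omega)$, uniformly in $N$. The weak limits $(F^R,\Theta^R)$ of the truncations are therefore bounded in $L^2(\Omega)$ and converge to $(F,\Theta)$ in $L^1(\Omega)$, hence weakly in $L^2(\Omega)$. The first part applies to each of them, and $\mathfrak G$ is weakly closed.
\end{proof}

\noindent\emph{Closability.}
Let $F_j\in\cC$, with $F_j\to0$ and $\DD F_j\to\Theta$ in $L^2(\pi)$. Replacing $F_j$ by $\arctan F_j$, we may assume that the sequence is uniformly bounded. By \eqref{eq:cyl}, we can choose $N_j\to\infty$ so that the same limits hold with $\varphi_{N_j}$ in place of $\varphi$. Lemma~\ref{lem:weak} gives $\Theta=0$. This proves Theorem~\ref{th:limit}(i).

\smallskip\noindent\emph{Mosco convergence.}
Fix $\tau$, and extend $\cE_N^\tau$ and the closure of $\cE^\tau$ by $+\infty$ to the whole complex space $L^2(\Omega)$. Suppose that $F_N\rightharpoonup F$ and that $\cE^\tau_N(F_N)$ is bounded along a subsequence. Then $\DD F_N$ is bounded along it. Lemma~\ref{lem:weak}, weak lower semicontinuity and Jensen's inequality give
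\[
\cE^\tau(F)\le\liminf_{N\to\infty}\cE_N^\tau(F_N).
\]
Conversely, by \eqref{eq:cyl} and a diagonal argument, every $F$ in the domain of $\cE^\tau$ is a strong limit of functions $F_N$ with $\cE_N^\tau(F_N)\to\cE^\tau(F)$.

These two properties imply strong convergence of the resolvents, and hence of the semigroups at positive times \cite[Section 2]{Mosco}. The forms need not be densely defined; each semigroup is set to zero on the orthogonal complement of the domain. Thus
\begin{equation}\label{eq:semi}
F_N\to F\ \text{ in }L^2(\Omega),\quad F_N\in L^2(\pi_N),\quad F\in L^2(\pi)\qquad\Longrightarrow\qquad T_t^{N,\tau}F_N\to T_t^\tau F .
\end{equation}

\subsection{Identification of the limit process}
By the symmetry of the generator, $(\varphi^N(t-\cdot),U^N(t-\cdot)-U^N(t))$ has the same law as $(\varphi^N,U^N)$ on $[0,t]$. Subtracting the forward and backward It\^o formulas cancels the drift \cite{LZ}. Each increment of a coordinate of $(\varphi^N,U^N)$ is therefore half the difference of a forward and a backward martingale increment.

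For $U_k^N$, the quadratic variation has density $2/\nu$. For a Fourier coefficient of $\bP\varphi^N$ with frequency $q$, it has density $\lesssim\jq^4(1+|\bP\varphi^N|_{H^{-1}}^2)$. The BDG inequality gives
\begin{equation}\label{eq:tight}
\big\||\bP(\varphi^N(t)-\varphi^N(s))|_{H^{-4}}\big\|_p+\big\||U^N(t)-U^N(s)|_{H^{-1/2-\eps}}\big\|_p\lesssim|t-s|^{1/2}.
\end{equation}
By Lemma~\ref{lem:sup}, $\bP\varphi^N(t)$ has bounded moments in every $H^{-1/2-\eps}$. Interpolation and Kolmogorov's criterion yield tightness in the space of Theorem~\ref{th:limit}(ii).

Let $0=t_0<\dots<t_j$ and $G_0,\dots,G_j\in\cC$. By the Markov property,
\[
\E\Big[G_0(\varphi^N(0))\prod_{l=1}^jG_l(\varphi^N(t_l))\,e^{i\ip{\tau_l}{U^N(t_l)-U^N(t_{l-1})}_\cV}\Big]
=\E_{\pi_N}\big[G_0\,T^{N,\tau_1}_{t_1-t_0}\big(G_1\cdots T^{N,\tau_j}_{t_j-t_{j-1}}G_j\big)\big].
\]
By \eqref{eq:semi}, the right-hand side converges to the same expression for $\pi$ and $T^\tau$. These expressions determine the finite-dimensional distributions, and they are equivalent to \eqref{eq:char}. This proves (ii).

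Finally, \eqref{eq:iso} with $r=0$ and \eqref{eq:cyl} give $\Var_\pi F\lesssim\cE(F)$ on $\cC$, which is the spectral gap. The spectral theorem gives the first limit in \eqref{eq:short}. With $\tau=\sigma_k$, it also gives
\[
t^{-1}\E[1-\cos U_k(t)]=t^{-1}\big(1-\E_\pi T_t^\tau1\big)\longrightarrow\cE^\tau(1)=1/\nu .
\]
Since $\E|U_k(t)|^4\lesssim t^2$ by \eqref{eq:tight}, the second limit in \eqref{eq:short} follows. The proof of Theorem~\ref{th:limit} is complete.\qed

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{99}\small
\bibitem{ALZ} S. Albeverio, S. Liang, B. Zegarlinski, Remark on the integration by parts formula for the $\phi^4_3$-quantum field model, \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 9 (2006).
\bibitem{AR} S. Albeverio, M. R\"ockner, Stochastic differential equations in infinite dimensions: solutions via Dirichlet forms, \emph{Probab. Theory Related Fields} 89 (1991).
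\bibitem{AF} L. Ambrosio, A. Figalli, On flows associated to Sobolev vector fields in Wiener spaces: an approach \`a la DiPerna--Lions, \emph{J. Funct. Anal.} 256 (2009).
\bibitem{ASZ} L. Ambrosio, G. Savar\'e, L. Zambotti, Existence and stability for Fokker--Planck equations with log-concave reference measure, \emph{Probab. Theory Related Fields} 145 (2009).
\bibitem{AT} L. Ambrosio, D. Trevisan, Well-posedness of Lagrangian flows and continuity equations in metric measure spaces, \emph{Anal. PDE} 7 (2014).
\bibitem{BBD} R. Bauerschmidt, T. Bodineau, B. Dagallier, Stochastic dynamics and the Polchinski equation: an introduction, \emph{Probab. Surv.} 21 (2024).
\bibitem{BD} R. Bauerschmidt, B. Dagallier, Log-Sobolev inequality for the $\varphi^4_2$ and $\varphi^4_3$ measures, \emph{Comm. Pure Appl. Math.} 77 (2024). Numbering as in arXiv:2202.02295.
\bibitem{BL} H. J. Brascamp, E. H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, \emph{J. Funct. Anal.} 22 (1976).
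\bibitem{BFS} D. Brydges, J. Fr\"ohlich, A. Sokal, A new proof of the existence and nontriviality of the continuum $\varphi^4_2$ and $\varphi^4_3$ quantum field theories, \emph{Comm. Math. Phys.} 91 (1983).
\bibitem{BN} Z. Brze\'zniak, A. Ndongmo Ngana, Weak solutions to the 2D or 3D stochastic NSCHEs, arXiv:2607.10486.
\bibitem{COSS} C. Chattopadhyay, J. Ott, T. Sch\"afer, V. Skokov, Critical fluid dynamics in two and three dimensions, arXiv:2411.15994.
\bibitem{CE} Y. Chen, R. Eldan, Localization schemes: a framework for proving mixing bounds for Markov chains, arXiv:2203.04163.
\bibitem{Cook} H. E. Cook, Brownian motion in spinodal decomposition, \emph{Acta Metall.} 18 (1970).
\bibitem{DD} G. Da Prato, A. Debussche, Stochastic Cahn--Hilliard equation, \emph{Nonlinear Anal.} 26 (1996).
\bibitem{DG} A. Debussche, L. Gouden\`ege, Stochastic Cahn--Hilliard equation with double singular nonlinearities and two reflections, \emph{SIAM J. Math. Anal.} 43 (2011).
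\bibitem{DGS} A. Di Primio, M. Grasselli, L. Scarpa, A stochastic Allen--Cahn--Navier--Stokes system with singular potential, arXiv preprint (2022).
\bibitem{DGS2} A. Di Primio, M. Grasselli, L. Scarpa, Stochastic Cahn--Hilliard and conserved Allen--Cahn equations with logarithmic potential and conservative noise, \emph{Nonlinearity} 37 (2024).
\bibitem{DSS} J. Ding, J. Song, R. Sun, A new correlation inequality for Ising models with external fields, \emph{Probab. Theory Related Fields} 186 (2023).
\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989).
\bibitem{DFV} A. Donev, T. Fai, E. Vanden-Eijnden, A reversible mesoscopic model of diffusion in liquids: from giant fluctuations to Fick's law, \emph{J. Stat. Mech.} (2014).
\bibitem{Eldan} R. Eldan, Thin shell implies spectral gap up to polylog via a stochastic localization scheme, \emph{Geom. Funct. Anal.} 23 (2013).
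\bibitem{FP} E. Feireisl, M. Petcu, A diffuse interface model of a two-phase flow with thermal fluctuations, arXiv:1804.05557.
\bibitem{FSS} J. Fr\"ohlich, B. Simon, T. Spencer, Infrared bounds, phase transitions and continuous symmetry breaking, \emph{Comm. Math. Phys.} 50 (1976).
\bibitem{GH} M. Gubinelli, M. Hofmanov\'a, A PDE construction of the Euclidean $\Phi^4_3$ quantum field theory, \emph{Comm. Math. Phys.} 384 (2021). Numbering as in arXiv:1810.01700.
\bibitem{Hairer} M. Hairer, A theory of regularity structures, \emph{Invent. Math.} 198 (2014).
\bibitem{HM} M. Hairer, K. Matetski, Discretisations of rough stochastic PDEs, \emph{Ann. Probab.} 46 (2018).
\bibitem{HH} P. C. Hohenberg, B. I. Halperin, Theory of dynamic critical phenomena, \emph{Rev. Mod. Phys.} 49 (1977).
\bibitem{Kaw} K. Kawasaki, Kinetic equations and time correlation functions of critical fluctuations, \emph{Ann. Physics} 61 (1970).
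\bibitem{LZ} T. Lyons, W. Zheng, A crossing estimate for the canonical process on a Dirichlet space and a tightness result, \emph{Ast\'erisque} 157--158 (1988).
\bibitem{Mosco} U. Mosco, Composite media and asymptotic Dirichlet forms, \emph{J. Funct. Anal.} 123 (1994).
\bibitem{OV} F. Otto, C. Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, \emph{J. Funct. Anal.} 173 (2000).
\bibitem{RYZ} M. R\"ockner, H. Yang, R. Zhu, Conservative stochastic two-dimensional Cahn--Hilliard equation, \emph{Ann. Appl. Probab.} 31 (2021).
\bibitem{ZZ1} R. Zhu, X. Zhu, Lattice approximation to the dynamical $\Phi^4_3$ model, \emph{Ann. Probab.} 46 (2018).
\bibitem{ZZ2} R. Zhu, X. Zhu, Dirichlet form associated with the $\Phi^4_3$ model, \emph{Electron. J. Probab.} 23 (2018).
\end{thebibliography}
\end{document}
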